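\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
\textbf{FINAL ENTROPY OF A UNIVERSE WITH EVAPORATING PRIMORDIAL BLACK HOLES OF ARBITRARY MASSES}\\

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A flat universe containing radiation and nonrelativistic primordial black holes (PBHs) is considered. Brevik and Halnes found the rate of entropy production in this system for holes of equal mass that do not accrete. We drop both restrictions and study the entropy left when evaporation is complete, keeping the full back-reaction on the expansion. An exact identity comparing two universes shows that spreading the masses, at fixed number and mass density, always raises the final entropy. Accretion also raises it, so the model of Brevik and Halnes gives the absolute minimum. For every mass function the entropy gained is bounded from both sides in terms of the moment of order $5/2$. The two coefficients are optimal, and their ratio lies between $1.146$ and $1.150$. Finally, we determine all mass functions for which the ratio of the two energy densities tends to a finite nonzero constant.
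\end{abstract}

\newpage

\section{Introduction}

If primordial black holes (PBHs) were present in the early universe, their evaporation has added to the entropy of the cosmic fluid. The effect can be large, since rest mass is not redshifted while it waits to be turned into radiation. It dilutes any baryon asymmetry or relic abundance generated earlier, and it has long been used to constrain PBHs \cite{zs}.

Zimdahl and Pav\'on \cite{zp} described the holes and the radiation as two interacting fluids. Brevik and Halnes \cite{bh} simplified this description by conserving the number of holes until they all expire together. For equal masses, and without accretion, they obtained the entropy production density
\begin{equation}
{S^\mu}_{;\mu}=n_{BH}\,\dot m_{BH}\left(\frac{1}{T_{BH}}-\frac{1}{T_{rad}}\right).
\label{rate}
\end{equation}
This fixes the sign of the effect. It leaves the amount open, because $T_{rad}$ depends on an expansion history which the holes themselves help to determine.

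For a single decaying species, the entropy released is known to scale as the mass times the square root of the lifetime \cite{zs,st}. For extended PBH mass functions the available results are, to our knowledge, numerical and tied to particular families of spectra \cite{cd,cheek}. The recent study \cite{sfq} treats equal masses and log-normal spectra in this way. Chaudhuri and Dolgov \cite{cd} remarked that the comparison between extended and equal-mass spectra is ambiguous, since it depends on how they are normalized. A related subject is that of equilibrium solutions, in which the ratio of the two energy densities is constant. Barrow, Copeland and Liddle \cite{bcl} found them for power-law spectra, and Dienes \textit{et al.} \cite{dienes}, who call the phenomenon stasis, showed numerically that they are attractors for such spectra.

Our aim is to treat all mass functions at once. We prove that equal masses give the \emph{least} final entropy at given number and mass density (Sec.~2.3). We then derive optimal bounds on the final entropy, which show that under PBH domination equal masses give the \emph{most} at given moment of order $5/2$ (Secs.~2.4 and 2.5). This settles the comparison raised in Ref.~\cite{cd}. In Sec.~2.6 we give a necessary and sufficient condition for the approach to equilibrium.

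Let us first specify the holes. We put $\hbar=c=k_B=1$ and count time from the instant at which the population is in place. The number density of holes with initial mass in $dm$ is $dn(m)$, where $n$ is any finite positive measure on $m>0$, discrete or continuous. Except in Sec.~2.6 the masses are bounded by some $m_{max}$, as they must be if the holes fit inside the horizon. While it exists, each hole obeys
\begin{equation}
\dot m=-\frac{C}{m^2}+A,\qquad 0\le A\le \lambda G^2m^2\rho_{rad},
\label{law}
\end{equation}
with constants $C>0$ and $\lambda\ge0$. Nothing more is assumed about the accretion rate $A$. Geometrical capture corresponds to $\lambda=27\pi$, and pure evaporation to $\lambda=0$. In the latter case a hole of initial mass $m$ has at time $t$ the mass $mf(t/\tau)$, where
\begin{equation}
f(s)=(1-s)_+^{1/3},\qquad \tau=\tau(m)=\frac{m^3}{3C},
\label{profile}
\end{equation}
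and $x_+=\max(x,0)$. The emitted energy is taken to thermalize at once in a fluid with $\rho_{rad}=bT_{rad}^4$ and $p=\rho_{rad}/3$. Here $b=\pi^2g_*/30$ is constant.

\section{The two-fluid system with an arbitrary mass function}

We take a spatially flat FRW metric with $a(0)=1$, and write $V=a^3$, $H=\dot a/a$ and $\chi=8\pi G/3$. With $\rho=\rho_{BH}+\rho_{rad}$, the field equations are
\begin{equation}
H^2=\chi\rho,\qquad \dot\rho+3H\left(\rho+\tfrac13\rho_{rad}\right)=0.
\label{field}
\end{equation}
The holes enter only through their comoving mass. We define
\[
\mu(t)=\chi\rho_{BH}V,\qquad \Omega=\frac{\rho_{BH}}{\rho}=\frac{\mu}{H^2V}.
\]
A subscript $0$ denotes initial values, and $\beta=\Omega_0/(1-\Omega_0)$ is the initial ratio of the two densities. Equations \eqref{field} give
\begin{equation}
\dot H=-\left(2-\tfrac12\Omega\right)H^2 .
\label{Hdot}
\end{equation}
As $0\le\Omega\le1$, it follows that
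\begin{equation}
H_0^{-1}+\tfrac32t\le H^{-1}\le H_0^{-1}+2t .
\label{Hbounds}
\end{equation}
Equation \eqref{Hdot} can be written in either of the forms
\begin{equation}
\ddot V=\frac{\dot V^2}{3V}+\frac32\mu,\qquad\quad \ddot y=\mu\,y^{-1/2}\quad (y=a^2).
\label{master}
\end{equation}
For pure evaporation, $\mu$ is the given continuous nonincreasing function
\begin{equation}
\mu_n(t)=\chi\int m\,f(t/\tau(m))\,dn(m).
\label{mun}
\end{equation}
The second form of Eq.~\eqref{master} then has a unique solution for all $t\ge0$, and $\rho_{rad}$ stays positive because $\chi\,d(\rho_{rad}a^4)=-a\,d\mu$. With accretion, our statements apply to any solution of Eqs.~\eqref{law} and \eqref{field} on $t\geq0$ with $\rho_{rad}\ge0$.

To follow the entropy we introduce $Z=H^{3/2}V=(\dot y/2)^{3/2}$. From Eq.~\eqref{Hdot},
\begin{equation}
\dot Z=\tfrac34\,\mu H^{1/2}.
\label{Zdot}
\end{equation}
The comoving entropy of the radiation is
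\begin{equation}
S=\tfrac43b^{1/4}\rho_{rad}^{3/4}V=K(1-\Omega)^{3/4}Z,\qquad K=\tfrac43b^{1/4}\chi^{-3/4}.
\label{S}
\end{equation}
When the last hole has gone, $Z$ takes a constant value $Z_f$, and the final entropy is $S_f=KZ_f$. The dilution factor is $S_f/S_0$. The spacetime integral of Eq.~\eqref{rate}, summed over the masses, equals $S_f-S_0$ minus the initial horizon entropy $4\pi G\int m^2dn$.

\subsection{How much can accretion add?}

By Eq.~\eqref{Hdot}, $\chi\rho_{rad}=(1-\Omega)H^2\le-\dot H/2$. Therefore
\[
\lambda G^2\int_0^\infty\rho_{rad}\,dt\le\epsilon\equiv\frac{3\lambda}{16\pi}GH_0 .
\]
We assume that $\epsilon m_{max}<1$, and define
\begin{equation}
m_*=\frac{m}{1-\epsilon m}.
\end{equation}
This is the limiting mass found by Zel'dovich and Novikov \cite{zn} on a fixed radiation background; cf. also Ref.~\cite{hkm}. It remains an upper bound when back-reaction is included.

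To see this, follow one hole and put $z=1/m(t)-\lambda G^2\int_t^\infty\rho_{rad}\,dt'$. Then $z(0)\ge1/m_*>0$, and Eq.~\eqref{law} gives $\dot z\ge C/m(t)^4$. Thus $0<z\le1/m(t)$ and $\dot z\ge Cz^4$, so that $m(t)^3\le z^{-3}\le m_*^3-3Ct$. On the other hand, $A\ge0$ gives $m(t)^3\ge m^3-3Ct$. Summing over the holes,
\begin{equation}
\mu_n(t)\le\mu(t)\le\chi\int m_*\,f(t/\tau(m_*))\,dn(m).
\label{acc}
\end{equation}
In particular, there is a finite time $t_e$ after which $\mu$ vanishes.

\subsection{Comparison of two universes}

We fix one solution, with volume $V$ and source $\mu$, as a reference. With it we associate a weight function $W(t)$, defined by
\begin{equation}
\ddot W+2H\dot W=(1-\Omega)H^2W,\qquad W=H^{1/2}\ \text{ for } t\ge t_e .
\label{W}
\end{equation}
The two conditions are compatible, since $H^{1/2}$ solves the equation when $\Omega=0$.

We claim that for all $t\ge0$
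\begin{equation}
W>0,\qquad \tfrac12H< r\le H,\qquad\text{where } r=-\dot W/W .
\label{Wbounds}
\end{equation}
For $t\ge t_e$ we have $r=H$. On the largest interval containing $[t_e,\infty)$ on which $W>0$, Eqs.~\eqref{Hdot} and \eqref{W} give
\begin{align*}
\frac{d}{dt}(H-r)&=-(H-r)^2-\tfrac12\Omega H^2,\\
\frac{d}{dt}\left(r-\tfrac12H\right)&=\left(r-\tfrac12H\right)\left(r-\tfrac32H\right)-\tfrac34(1-\Omega)H^2 .
\end{align*}
By the first equation $H-r$ is nonincreasing, and hence nonnegative before $t_e$. By the second, $(r-H/2)\exp\int_t^{t_e}(r-3H/2)\,dt'$ is nonincreasing, and hence positive before $t_e$. So $W$ grows as we go back in time and cannot reach zero. This proves the claim.

Now let $\tilde V$ be any solution of Eq.~\eqref{master} which is positive and increasing for $t>0$, with a source $\tilde\mu$ that vanishes at late times. Its initial data may differ from those of $V$, and may be $\tilde V(0)=\dot{\tilde V}(0)=0$. Writing $\tilde H=\dot{\tilde V}/(3\tilde V)$ and completing a square, we have
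\[
\ddot{\tilde V}-2H\dot{\tilde V}+3H^2\tilde V=\tfrac32\tilde\mu+3\tilde V(\tilde H-H)^2 .
\]
Define
\[
\tilde J=\tfrac12\left(W\dot{\tilde V}-\dot W\tilde V-2HW\tilde V\right).
\]
Differentiation, with Eqs.~\eqref{Hdot} and \eqref{W}, gives
\[
\frac{d\tilde J}{dt}=\tfrac12W\left(\ddot{\tilde V}-2H\dot{\tilde V}+3H^2\tilde V\right).
\]
At late times $\tilde J=\frac12H^{1/2}\tilde V(3\tilde H-H)$. This tends to $\tilde Z_f$, because both $2tH$ and $2t\tilde H$ tend to $1$. Integrating, we arrive at the exact identity
\begin{equation}
\tilde Z_f=\tilde J_0+\frac34\int_0^\infty W\tilde\mu\,dt+\frac32\int_0^\infty W\tilde V(\tilde H-H)^2dt .
\label{identity}
\end{equation}

The last term is nonnegative, and it vanishes for $\tilde V=V$. The first depends on $\tilde V$ only through its initial data. For two universes with the same initial volume and Hubble rate, subtraction therefore gives
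\begin{equation}
\tilde S_f-S_f\ge\tfrac34K\int_0^\infty W(\tilde\mu-\mu)\,dt .
\label{compare}
\end{equation}
The difference $\tilde\mu-\mu$ need not be small. Together with Eq.~\eqref{acc}, this shows that accretion can only increase the final entropy.

Replacing a convex nonlinearity by a tangent plus a positive remainder is the method of quasilinearization \cite{bk}. The remainder here is of the same kind as the variance of the expansion rate in averaged cosmologies \cite{buchert}.

\subsection{Which mass function gives the least entropy?}

Let the reference universe have mass function $n$ and no accretion, and let the second universe have mass function $\tilde n$. By Eq.~\eqref{acc}, $\tilde\mu\ge\mu_{\tilde n}$. So Eq.~\eqref{compare} becomes
\begin{equation}
\tilde S_f-S_f\ge\tfrac34K\chi\int\psi\,d(\tilde n-n),
\label{linear}
\end{equation}
where
\[
\psi(m)=\int_0^\infty W(t)\,mf(t/\tau)\,dt=\frac{1}{3C}\int_0^1 m^4\,W\!\left(\frac{sm^3}{3C}\right)f(s)\,ds .
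\]

The essential point is that $\psi$ is convex, whatever the reference universe may be. Put $t=sm^3/(3C)$ and $q=tH(t)$. At fixed $s$ we find, using first Eq.~\eqref{W} and then $r\le H$,
\begin{align}
\frac{\partial^2}{\partial m^2}\left(m^4W\right)&=m^2\left(12W+30t\dot W+9t^2\ddot W\right)\nonumber\\
&=m^2W\left[12-(30-18q)\,tr+9(1-\Omega)q^2\right]\nonumber\\
&\ge6m^2W\,(1-q)(2-3q).
\label{convex}
\end{align}
According to Eq.~\eqref{Hbounds}, $q<2/3$. Hence $\psi''(m)>0$ for all $m>0$. It is noteworthy that the last expression vanishes exactly at the dust value $q=2/3$.

We finish with the classical majorization argument \cite{hlp}. Since $\psi(0)=\psi'(0)=0$, we have $\psi(m)=\int_0^\infty\psi''(x)(m-x)_+dx$. Thus
\[
\int\psi\,d(\tilde n-n)=\int_0^\infty\psi''(x)D(x)\,dx,\qquad D(x)=\int(m-x)_+\,d(\tilde n-n).
\]
The function $D$ is continuous, and it vanishes identically only if $\tilde n=n$. We have obtained our first main result.

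\medskip
\noindent\textit{Let two universes have the same initial values of $\rho_{rad}$ and $\rho_{BH}$. Let the first have mass function $n$ and no accretion. Let the second have mass function $\tilde n$, with or without accretion. If}
\begin{equation}
\int(m-x)_+\,d\tilde n\ge\int(m-x)_+\,dn\qquad\text{\textit{for all} } x\ge0,
\label{order}
\end{equation}
\textit{then $\tilde S_f\ge S_f$, and the inequality is strict if $\tilde n\ne n$.}
\medskip

By Jensen's inequality, condition \eqref{order} holds whenever $\tilde n$ arises from $n$ by replacing each mass with a distribution having the same mean. It also holds if some of the initial holes are combined into heavier ones.

In particular, we may take for $n$ the equal-mass population with the same number and mass density as $\tilde n$. \textit{Among all populations with given initial $n_{BH}$, $\rho_{BH}$ and $\rho_{rad}$, the model of Ref.~\cite{bh} gives the least final entropy, and any inequality of the masses gives strictly more.} This is true whether or not the holes ever dominate the energy density.

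\subsection{Bounds on the final entropy}

Let $B(\cdot,\cdot)$ be Euler's beta function, and put $B_1=B(\frac12,\frac43)=1.68262\ldots$ From Eqs.~\eqref{profile} and \eqref{mun},
\begin{equation}
\frac34K\int_0^\infty\frac{\mu_n\,dt}{\sqrt{2t}}=\Lambda\int m^{5/2}dn,\qquad\Lambda=\frac{B_1(b\chi)^{1/4}}{\sqrt{6C}} .
\label{Lambda}
\end{equation}

We begin with the lower bound. We have $\mu_n\le\mu_0$, and
\[
\int_0^\infty\left[(2t)^{-1/2}-(2t+H_0^{-1})^{-1/2}\right]dt=H_0^{-1/2}.
\]
Equations \eqref{Hbounds}, \eqref{Zdot} and \eqref{acc} therefore give
\[
Z_f\ge Z_0-\tfrac34\mu_0H_0^{-1/2}+\frac34\int_0^\infty\frac{\mu_n\,dt}{\sqrt{2t}} .
\]
Here $\mu_0H_0^{-1/2}=\Omega_0Z_0$, and $1-\frac34\Omega_0\ge(1-\Omega_0)^{3/4}$. The first two terms are thus together at least $S_0/K$.

For the upper bound we need one special solution, which describes a universe starting from zero volume with equal-mass holes and no radiation. Let $y_1$ be the solution of
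\begin{equation}
y_1(t)=\int_0^t(t-s)f(s)\,y_1(s)^{-1/2}ds
\label{y1}
\end{equation}
that is constructed in Sec.~2.5, and define the pure number
\begin{equation}
\eta=\frac{2}{3B_1}\,\dot y_1(1)^{3/2}.
\label{eta}
\end{equation}
We take the actual universe as the reference and apply Eq.~\eqref{identity} three times.

(i) The choice $\tilde V=V$ gives $Z_f=J_0+\frac34\int W\mu\,dt$. By Eq.~\eqref{acc} and $W>0$, this is at most $J_0+\frac34\chi\int\psi(m_*)\,dn$.

(ii) Let $\tilde V$ be the pure radiation universe with the same initial volume and Hubble rate. Then $\tilde J_0=J_0$ and $\tilde Z_f=Z_0$. Hence $KJ_0\le KZ_0=(1+\beta)^{3/4}S_0$.

(iii) For any $m>0$, let $\tilde V=\chi m\tau^2y_1(t/\tau)^{3/2}$. This solves Eq.~\eqref{master} with $\tilde\mu=\chi mf(t/\tau)$. It has $\tilde J_0=0$ and $K\tilde Z_f=\eta\Lambda m^{5/2}$. Hence $\frac34K\chi\psi(m)\le\eta\Lambda m^{5/2}$.

Inserting (ii) and (iii) into (i), we obtain our second main result.

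\medskip
\noindent\textit{For every mass function and every initial abundance,}
\begin{equation}
S_0+\Lambda\int m^{5/2}dn\;\le\;S_f\;\le\;(1+\beta)^{3/4}S_0+\eta\,\Lambda\int m_*^{5/2}dn ,
\label{main}
\end{equation}
\textit{where $m_*=m$ for pure evaporation. The coefficients $\Lambda$ and $\eta\Lambda$ are optimal, and $1.146<\eta<1.150$.}
\medskip

The last sentence is proved in Sec.~2.5. For pure evaporation, Eq.~\eqref{main} may be written as
\begin{equation}
1+X\le\frac{S_f}{S_0}\le(1+\beta)^{3/4}+\eta X,\qquad X=\frac{3B_1}{4\sqrt2}\,\frac{\beta\,\langle\sqrt{H_0\tau}\rangle}{(1+\beta)^{1/4}} .
\label{dilution}
\end{equation}
The average is weighted by mass, and $3B_1/(4\sqrt2)=0.8923\ldots$ For $\beta\le0.2$ the dilution factor thus lies between $1+X$ and $1.15\,(1+X)$, however broad or irregular the spectrum is. For comparison, the instant-decay estimate \cite{cd} has the coefficient $\sqrt{3/2}\approx1.22$ in place of $0.8923\,\eta<1.03$.

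Consider the example of Ref.~\cite{bh}, with $m=100$ g and $H_0=5\times10^{32}\ \mathrm{s^{-1}}$. For $\lambda=27\pi$ we get $\epsilon m\approx6\times10^{-4}$, so that accretion raises the upper bound by less than $0.2\%$. No restriction on the lifetime is required. This matters, because Ref.~\cite{bh} had to assume $\tau\ll2\times10^{-31}$ s, whereas the Standard Model value is $\tau\approx4\times10^{-22}$ s \cite{sfq}.

\subsection{The optimal constants}

We first construct $y_1$. For $0\le t\le1$ put $y_1=(9/4)^{2/3}t^{4/3}Y(t)$. Equation \eqref{y1} becomes $Y=\mathcal TY$, where
\[
\mathcal TY(t)=\frac49\int_0^1(1-s)s^{-2/3}\,f(ts)\,Y(ts)^{-1/2}ds .
\]
The weight $\frac49(1-s)s^{-2/3}$ has integral $1$ and mean $1/7$. Consider the continuous functions that satisfy
\begin{equation}
1-0.058\,t\le Y(t)\le1-0.043\,t .
\label{box}
\end{equation}
By convexity of $x^{-1/2}$ they obey
\begin{equation}
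1+0.0215\,t\le Y^{-1/2}\le1+0.0304\,t .
\label{box2}
\end{equation}
Since $f\le1-t/3$, we have $fY^{-1/2}\le1-0.302\,t$, and so $\mathcal TY\le1-0.043\,t$. In the other direction, $\mathcal TY\ge\mathcal T1$. The function $\mathcal T1$ is concave, equals $1$ at $t=0$, and equals $\frac49B(\frac13,\frac73)=0.9422\ldots$ at $t=1$. Hence $\mathcal TY\ge1-0.058\,t$.

Thus $\mathcal T$ maps the set \eqref{box} into itself. It is a contraction there in the supremum norm, with ratio at most $\frac12(0.942)^{-3/2}<1$, and so it has a fixed point. This gives $y_1$, which continues linearly for $t>1$.

Equation \eqref{eta} now reads
\[
\eta=\frac{4}{9B_1}\left[\int_0^1t^{-2/3}(1-t)^{1/3}\,Y^{-1/2}dt\right]^{3/2}.
\]
The weight $t^{-2/3}(1-t)^{1/3}$ has integral $B_2=B(\frac13,\frac43)=2.64995\ldots$ and mean $1/5$. By Eq.~\eqref{box2}, the bracket lies between $1.0043\,B_2$ and $1.00608\,B_2$. As $4B_2^{3/2}/(9B_1)=1.13943\ldots$, we get $1.146<\eta<1.150$.

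Next we show that $\eta$ cannot be lowered. Take equal masses without accretion, keep $\Omega_0>0$ fixed, and let $H_0\tau\to\infty$. We measure $t$ in units of $\tau$ and $V$ in units of $\mu_0\tau^2$. Then
\begin{equation}
y(t)=y(0)+\dot y(0)\,t+\int_0^t(t-s)f(s)\,y(s)^{-1/2}ds ,
\label{approx}
\end{equation}
where $y(0)=(\Omega_0H_0^2\tau^2)^{-2/3}$ and $\dot y(0)=2(\Omega_0^2H_0\tau)^{-1/3}$ both tend to zero. Since $y$ is increasing and $f(s)\ge1-s$, Eq.~\eqref{approx} gives $y^{3/2}\ge t^2/3$ on $[0,1]$. Hence $fy^{-1/2}\le3^{1/3}t^{-2/3}$, and $\dot y$ is uniformly bounded.

By the Arzel\`a--Ascoli theorem and dominated convergence, every sequence of these solutions has a subsequence converging to a solution $\bar y$ of Eq.~\eqref{y1}. The ratio $\bar y/t^{4/3}$ is bounded above and away from zero, so $\delta=\sup_{(0,1]}|\ln(\bar y/y_1)|$ is finite. Equation \eqref{y1} implies $\delta\le\delta/2$, whence $\bar y=y_1$. It follows that $\dot y(1)\to\dot y_1(1)$. In this limit $X\to\infty$ and $S_f/(S_0X)\to\eta$, so the upper bound is asymptotically attained.

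For the lower bound, take equal masses without accretion and let $\beta\to0$ at fixed $H_0$ and $\tau$. Then $H\to(2t+H_0^{-1})^{-1}$ uniformly on $[0,\tau]$. Equations \eqref{Zdot} and \eqref{S} give
\[
\frac{S_f-S_0}{\Lambda\int m^{5/2}dn}\;\to\;\frac{H_0^{-1/2}+\int_0^\tau f(t/\tau)\,(2t+H_0^{-1})^{-1/2}dt}{\int_0^\tau f(t/\tau)\,(2t)^{-1/2}dt}.
\]
The right side tends to $1$ as $H_0\tau\to\infty$. So the coefficient $\Lambda$ cannot be raised.

\subsection{Equilibrium solutions}

Brevik and Halnes argued that equal masses do not allow $\Omega$ to stay constant. We now ask which mass functions make $\Omega$ tend to a limit in $(0,1)$. As in Refs.~\cite{bcl,dienes}, we neglect accretion and use the idealization of a spectrum without an upper cutoff. We assume only that $\int m\,dn<\infty$.

A positive function $h$ is called regularly varying with index $\alpha$ if $h(\xi t)/h(t)\to\xi^\alpha$ as $t\to\infty$, for each $\xi>0$. We use two standard facts about measurable, locally bounded functions of this kind \cite{bgt}. Karamata's theorem states that $\int^th\sim th(t)/(\alpha+1)$ when $\alpha>-1$. Potter's bound states that, for each $\delta>0$, $h(\xi t)/h(t)\le2\xi^{\alpha+\delta}$ for all $\xi\ge1$ once $t$ is large.

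Suppose first that $\Omega\to\bar\Omega\in(0,1)$. Equation \eqref{Hdot} gives $tH\to\bar q=2/(4-\bar\Omega)$, which lies in $(\frac12,\frac23)$. Then $V$ is regularly varying with index $3\bar q$. Hence $\mu=\Omega H^2V$ is regularly varying with index $-\gamma=3\bar q-2$, where $0<\gamma<\frac12$.

Conversely, suppose that $\mu$ has this property. We argue as in the asymptotic theory of equations of Thomas--Fermi type \cite{kmm}. The function $g=(t^2\mu)^{2/3}$ has index $k=2(2-\gamma)/3>1$, and $\mu g^{-1/2}=g/t^2$. Let $l$ and $L$ be the lower and upper limits of $y/g$. Since $y$ increases and $\mu$ decreases, Eq.~\eqref{master} gives $y^{3/2}\ge t^2\mu/2$, so that $l>0$. Integrating Eq.~\eqref{master} twice by Karamata's theorem, we find that $L$ is finite and that
\[
L\le\frac{l^{-1/2}}{k(k-1)},\qquad l\ge\frac{L^{-1/2}}{k(k-1)} .
\]
These imply $L/l\le(L/l)^{1/2}$, so $l=L=[k(k-1)]^{-2/3}$. A single integration then gives $\dot y\sim ky/t$. Therefore $tH\to k/2$ and
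\begin{equation}
\Omega\to\frac{4(k-1)}{k}=\frac{2-4\gamma}{2-\gamma}\in(0,1).
\label{limit}
\end{equation}

It remains to express the condition on $\mu$ in terms of the mass function. Let $F(s)$ be the initial number density of holes with lifetime greater than $s$. Below, $c_0,c_1,c_2$ are positive constants. From Eq.~\eqref{mun},
\begin{equation}
\mu(t)=c_0\int_t^\infty(s-t)^{-2/3}F(s)\,ds .
\label{abel}
\end{equation}
If $F$ is regularly varying with index $-\gamma-\frac13$, Potter's bound and dominated convergence show that $\mu/(t^{1/3}F)$ has a positive limit. So $\mu$ has index $-\gamma$.

For the converse, fix $\ell>1$ and define on $\xi>1$
\[
\phi_\ell(\xi)=(\xi-1)^{-1/3}-(\xi-\ell)^{-1/3},
\]
where the second term is present only for $\xi>\ell$. This function is absolutely integrable. We insert Eq.~\eqref{abel}, exchange the integrations, and use $\int_t^s(x-t)^{-1/3}(s-x)^{-2/3}dx=B(\frac13,\frac23)$. The result is
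\[
\int_1^\infty\mu(t\xi)\,\phi_\ell(\xi)\,d\xi=c_1t^{1/3}\int_1^\ell F(t\xi)\,d\xi .
\]
Suppose that $\mu$ has index $-\gamma$. As $\mu(t\xi)/\mu(t)\le1$, the left side divided by $\mu(t)$ converges to $\int_1^\infty\xi^{-\gamma}\phi_\ell\,d\xi$. This integral can be read off from the same identity in the case $F=s^{-\gamma-1/3}$. We obtain
\[
\frac{t^{1/3}}{\mu(t)}\int_1^\ell F(t\xi)\,d\xi\;\to\;c_2\int_1^\ell\xi^{-\gamma-1/3}d\xi ,
\]
with $c_2$ independent of $\ell$. The integral on the left lies between $(\ell-1)F(\ell t)$ and $(\ell-1)F(t)$. Letting $t\to\infty$ and then $\ell\to1$, we get $F(t)\sim c_2t^{-1/3}\mu(t)$. So $F$ has index $-\gamma-\frac13$.

Since $\tau\propto m^3$, we put $\nu=3\gamma+1$ and conclude as follows.

\medskip
\noindent\textit{The fraction $\Omega$ tends to a limit in $(0,1)$ if and only if the number of holes with initial mass above $m$ is a regularly varying function of $m$, with index $-\nu$ and $1<\nu<\frac52$. For all initial data the limit is then}
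\begin{equation}
\bar\Omega=\frac{10-4\nu}{7-\nu}.
\end{equation}

For pure power laws this value is known \cite{bcl,dienes}. The argument above proves the attractor property and shows exactly which other spectra share it.

\section{On the one-component description}

Equation \eqref{Zdot} has a simple thermodynamic meaning. Let us regard the mixture as a single radiation fluid, with energy density $\rho$ and temperature $T=(\rho/b)^{1/4}$. Its pressure is $\rho/3+\Pi$, with $\Pi=-\rho_{BH}/3$, and its comoving entropy is $4\rho V/(3T)=KZ$. With $\theta=3H$, Eq.~\eqref{Zdot} becomes the usual law for a fluid with bulk viscosity $\zeta$ \cite{weinberg},
\begin{equation}
\frac1V\frac{d(KZ)}{dt}=-\frac{\theta\,\Pi}{T},\qquad\zeta=-\frac{\Pi}{\theta}=\frac{\rho_{BH}}{3\theta}.
\end{equation}
This has the form of Eq.~(60) of Ref.~\cite{bh}, though with a different temperature and entropy. With the present definitions it is exact, however far apart the temperatures of the holes and the radiation may be. The entropy $KZ$ contains no horizon contribution, and it coincides with $S$ after evaporation.

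This picture explains why the bounds \eqref{main} are so close. The viscous production rate depends on the expansion only through $H^{1/2}$, and Eq.~\eqref{Hbounds} leaves little freedom in that factor. Indeed, inserting $H\le2/(3t)$ directly into Eq.~\eqref{Zdot} gives the upper bound with $2/\sqrt3\approx1.155$ in place of $\eta$. The identity \eqref{identity} is needed for the optimal constant and, more importantly, for the ordering of Sec.~2.3. Bounds that differ by $15\%$ could not decide between two nearby mass functions.

\section{Concluding remarks}

The equal-mass model of Ref.~\cite{bh} turns out to be extremal in two opposite senses. At given number and mass density it produces the least final entropy, so an equal-mass calculation is a rigorous lower bound for any extended spectrum. At given $\int m^{5/2}dn$, in the limit of PBH domination and without accretion, it produces the most. For small $\beta$ and negligible accretion, Eq.~\eqref{dilution} determines the dilution factor of any spectrum from a single moment, with an uncertainty of about $7\%$ on either side of the midpoint.

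The argument of Sec.~2.3 for pure evaporation does not use the particular shape of $f$. It applies to any continuous nonincreasing profile of bounded support, provided the lifetime scales as $m^3$.

The limits of the treatment should be noted. We have kept $g_*$ and $C$ constant and have assumed that all emitted energy thermalizes. Numerical work such as Ref.~\cite{sfq} is still needed for the effect of a varying $g_*$. Mergers during the evolution and stable remnants are not included. Finally, in the ordering of Sec.~2.3 only the second universe may accrete. We have not determined whether the ordering persists when both do.

\end{document}
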